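\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gE}{\mathfrak{E}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\lcr}{[\![}
\newcommand{\rcr}{]\!]}
\let\wh\widehat
\let\wt\widetilde
\let\ov\overline
\let\eps\varepsilon
\DeclareMathOperator{\Res}{Res}
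\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title[Frobenius structures of Laurent polynomials]
{Residues, reduction modulo $p$ and Frobenius structures of Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Douai and Sabbah that the base of a
universal unfolding of a convenient nondegenerate Laurent polynomial carries a
canonical Frobenius structure. A short computation in characteristic $p$ takes the
place of Hodge theory. One residue formula and the Cauchy--Kovalevskaya theorem take
the place of the theory of $\mathcal{D}$-modules.
\end{abstract}

\maketitle

\section*{Introduction}

The work of K.~Saito \cite{KS2} and M.~Saito \cite{MS} makes the base of the miniversal
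unfolding of an isolated singularity into a Frobenius manifold. Motivated by mirror
symmetry, A.~Douai and C.~Sabbah \cite{DS} obtained the same conclusion for Laurent
polynomials on the torus $U=(\CC^*)^n$. We prove their theorem in the following form. The
terms are defined in \S\S\ref{ss:notation}, \ref{ss:frob} and \ref{ss:newton}.

\begin{maintheorem}
Let $f$ be a convenient nondegenerate Laurent polynomial, with Newton exponents
$\alpha_1,\dots,\alpha_\mu$, and let $F$ be a universal unfolding of $f$. The base of $F$
carries a canonical holomorphic Frobenius structure. Its product and its Euler field
$\gE$ are given by the Kodaira--Spencer map, and its metric $g$ is the residue pairing
attached to a primitive section equal to $du/u$ at the origin. In suitable flat
coordinates,
\[
\gE=\sum_j\big((1-\alpha_j)t_j+r_j\big)\partial_{t_j}\quad(r_j\in\CC),
\qquad \cL_\gE g=(2-n)g.
\]
Up to isomorphism, this structure depends only on the pair $(U,f)$.
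\end{maintheorem}

There are two difficulties. The first is to find a good basis of the Brieskorn lattice of
$f$. In \cite{DS} it comes from the mixed Hodge structure of \cite{Sa1,Sa2}, which rests
on mixed Hodge modules. The second is to deform this basis holomorphically, although
critical points of $F$ come in from infinity. For this, \cite{DS} uses finiteness
theorems for elliptic pairs, the partial Fourier transform, microlocalization and
Malgrange's deformation theorem.

Later work removes one difficulty or the other in special cases. Douai \cite{Do} replaces
the analysis of the unfolding with the reconstruction theorem of Hertling and Manin, under
a generation hypothesis on the Jacobian algebra. H.~Wang \cite{Wa} solves Birkhoff's
problem by elementary means when the Newton polyhedron is simplicial and $f$ is supported
on its vertices. We need no such hypothesis. Our argument has two ingredients.
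\begin{itemize}
\item
A good basis is obtained by linear algebra once one knows that the nilpotent part of the
monodromy at infinity has the same Jordan form as multiplication by $f$ on the graded
Jacobian algebra. This fact is known through Hodge theory (see \cite[\S3]{Wa}). We prove
it in \S\ref{ss:modp} by observing that, modulo a large prime $p$, the map $a\mapsto a^p$
carries one operator to the other, up to sign. The method goes back to N.~Katz
\cite{Ka1,Ka2}. The closest precedent is the proof in characteristic $p$, by
D.~Pomerleano and P.~Seidel \cite[\S9]{PS}, of Varchenko's theorem on the monodromy of an
isolated singularity.
\item
K.~Saito's higher residue pairing \cite{KS1} can be written as an integral over a fixed
compact cycle. This formula shows that the formal Brieskorn lattice of $F$ is free and
that its connection has Gevrey coefficients. The good basis is then deformed by a formal
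Birkhoff factorization, as in \cite{Ba,LLS}. The idea of deducing convergence from Gevrey
bounds, and of getting these bounds from the pairing, is taken from H.~Iritani
\cite[\S4]{Ir} and from \cite{CCIT}. We reduce the required estimate to one scalar Cauchy
problem.
\end{itemize}
Besides textbook results, we use only Kouchnirenko's theorem on the dimension of the
Jacobian algebra, which is also an input of \cite{DS}. The independence of the unfolding,
left open in \cite[\S3.c]{DS}, comes with the construction.

The word ``canonical'' calls for a comment. As in \cite{DS}, every suitable splitting of
the graded Brieskorn lattice gives a Frobenius structure, and a rule is needed to select
one splitting. We select one by minimizing a norm (\S\ref{ss:canonical}), whereas
\cite{DS} selects one by means of the mixed Hodge structure. We do not claim that the two
rules agree. Our construction applies to every such splitting, and the appendix checks
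that for the Hodge-theoretic one it returns the structure of \cite{DS}.

\section{Flat connections with Gevrey coefficients}

\subsection{Majorants}
Let $\Mat$ be the algebra of complex $\mu\times\mu$ matrices, with an operator norm, and
let $x=(x_k)$ be a finite set of variables. For
$a=\sum a_{\nu,m}x^\nu\theta^m\in\Mat\lcr x,\theta\rcr$, put
\[
\wt a(s,z)=\sum\|a_{\nu,m}\|\,s^{|\nu|}z^m/m!.
\]
We call $a$ \emph{Gevrey} if $\wt a$ converges near the origin. Equivalently, the
coefficients of the powers $\theta^m$ are holomorphic on a common polydisc, and bounded
there by $c^{m+1}m!$ for some $c$.

Write $\ll$ for coefficientwise inequality. As $m!\,m'!\le(m+m')!$, we have
$\wt{ab}\ll\wt a\,\wt b$. Hence Gevrey series form a ring. By the geometric series, a
Gevrey series with invertible constant term has a Gevrey inverse.

\subsection{A normal form}
The next result is a variant of \cite[Prop.~4.8]{Ir}.

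\begin{proposition}\label{prop:gauge}
Let $\nabla_k=\partial_{x_k}-\Omega_k/\theta$ be commuting operators, with $\Omega_k$
Gevrey. There is a unique $P\in\Mat\lcr x,\theta\rcr$ such that $P|_{x=0}=1$ and
\[
P^{-1}\nabla_kP=\partial_{x_k}-C_k(x)/\theta
\]
with $C_k$ independent of $\theta$. Moreover, $P$ is Gevrey.
\end{proposition}

\begin{proof}
As the $\nabla_k$ commute, there is a unique $\Psi\in\Mat(\!(\theta)\!)\lcr x\rcr$ with
$\nabla_k\Psi=0$ for all $k$ and $\Psi|_{x=0}=1$. Separating the negative and nonnegative
powers of $\theta$, degree by degree in $x$, we get a unique factorization $\Psi=PL$ with
\[
P\in\Mat\lcr x,\theta\rcr,\qquad L\in1+\theta^{-1}\Mat[\theta^{-1}]\lcr x\rcr,\qquad
P|_{x=0}=L|_{x=0}=1.
\]
The matrix of $P^{-1}\nabla_kP$ has at most a simple pole in $\theta$. It equals
$-(\partial_{x_k}L)L^{-1}$, which involves only negative powers of $\theta$. So it has the
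required form. Conversely, if $P$ is as in the statement, then $P^{-1}\Psi$ solves
$\partial_{x_k}L=C_kL/\theta$ and so has the shape required of $L$. This gives uniqueness.

Put $\rho=\sum x_k\partial_{x_k}$, $\Omega=\sum x_k\Omega_k$, $C=\sum x_kC_k$ and $P=1+Q$.
Then $\theta\rho P=\Omega P-PC$, that is,
\[
W:=C+\theta\rho Q=\Omega(1+Q)-QC.
\]
The first expression for $W$ gives $\wt C\ll\wt W$ and $s\partial_s\wt Q=\partial_z\wt W$.
The second then gives $\wt W\ll\wt\Omega(1+\wt Q)+\wt Q\,\wt W$. Since $s$ divides $\wt Q$,
iteration yields $\wt W\ll\wt\Omega(1+\wt Q)/(1-\wt Q)$. Writing $\wt\Omega=s\,w(s,z)$,
with $w$ convergent, we obtain
\[
\partial_s\wt Q\ll\partial_z\Big(w\,\frac{1+\wt Q}{1-\wt Q}\Big),\qquad\wt Q(0,z)=0.
\]
By induction on the power of $s$, we have $\wt Q\ll y$, where $y$ is the formal solution of
$\partial_sy=\partial_z\big(w(1+y)/(1-y)\big)$ with $y(0,z)=0$. The series $y$ converges by
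the Cauchy--Kovalevskaya theorem.
\end{proof}

\section{Higher residues and the Brieskorn lattice}

\subsection{Notation}\label{ss:notation}
Put $K=\CC[u_1^{\pm1},\dots,u_n^{\pm1}]$, $\partial_i=u_i\partial/\partial u_i$ and
$du/u=\bigwedge_i du_i/u_i$. Let $f\in K$ have a finite nonempty critical set $Z\subset U$.
Put $f_i=\partial_if$ and $\mu=\dim K/(f_1,\dots,f_n)$.

Let $(X,0)$ be a germ of complex manifold, with coordinates $x_k$ ($k\ge1$), local ring
$\cO$ and module of vector fields $\Theta$. Let $\cR$ be the ring of germs of holomorphic
functions on $U\times X$ along $Z\times\{0\}$. An \emph{unfolding} of $f$ is an element
$F\in\cR$ with $F|_{x=0}=f$. (An unfolding in the sense of \cite[\S2.a]{DS} gives one by
restriction.) Put $F_i=\partial_iF$ and $J=\cR/(F_1,\dots,F_n)$. The unfolding is
\emph{universal} if the Kodaira--Spencer map $\Theta\to J$, $\xi\mapsto\xi(F)$, is
bijective. This map then defines a product $\star$ on $\Theta$, and a vector field $\gE$
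corresponding to the class of $F$.

The \emph{Brieskorn lattices} of $f$ and of $F$ are
\[
G_0=K[\theta]\Big/\sum_i(f_i-\theta\partial_i)K[\theta],\qquad
\wh G_0=\cR\lcr\theta\rcr\Big/\sum_iD_i\cR\lcr\theta\rcr,
\]
where $D_i=F_i-\theta\partial_i$. A function $a$ stands here for the form $a\,du/u$. The
Gauss--Manin connection is given by the commuting operators
\[
\nabla_0=\theta\partial_\theta+F/\theta,\qquad
\nabla_k=\partial_{x_k}-(\partial_{x_k}F)/\theta\quad(k\ge1).
\]
The $D_i$ commute with each other and with $\nabla_k$ for $k\ge1$, and
$[\nabla_0,D_i]=D_i$. So $\theta\nabla_0$ and the $\theta\nabla_k$ act on $\wh G_0$.
Similarly $\theta\nabla_0$, with $f$ in place of $F$, acts on $G_0$.

\subsection{The pairing}
For $a\in\cR'=\cR[1/(F_1\cdots F_n)]$, put
\[
\Res a=\frac1{(2\pi\sqrt{-1})^n}\int_\gamma a\,\frac{du}u\in\cO.
\]
Here $\gamma$ is the cycle $|f_1|=\dots=|f_n|=\epsilon$ near $Z$, with its usual
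orientation; $\epsilon$ is small, and $x$ is small with respect to $\epsilon$. We use three
classical properties of this residue \cite[Chap.~5]{GH}.
\begin{itemize}
\item It vanishes on $\partial_i\cR'$, by Stokes' formula.
\item It vanishes on a fraction whose denominator omits one of the $F_i$.
\item At $x=0$, the form $\Res\big(ab/(f_1\cdots f_n)\big)$ is nondegenerate on
$K/(f_1,\dots,f_n)$ (local duality).
\end{itemize}

On $\cR'\lcr\theta\rcr$, the operator $D_i$ has the inverse
$\sum_m(\theta F_i^{-1}\partial_i)^mF_i^{-1}$. Put $D=D_1\cdots D_n$ and
$\ov b(\theta)=b(-\theta)$. For $a,b\in\cR\lcr\theta\rcr$, define
\begin{equation}\label{eq:S}
S(a,b)=\Res\big(\ov b\cdot D^{-1}a\big)\in\cO\lcr\theta\rcr.
\end{equation}
This pairing is sesquilinear with respect to $\theta\mapsto-\theta$. Modulo $\theta$ it is
the residue pairing $\Res\big(ab/(F_1\cdots F_n)\big)$.

\begin{proposition}\label{prop:S}
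The pairing $S$ descends to $\wh G_0$ and satisfies $S(b,a)=\ov{S(a,b)}$ and
\begin{equation}\label{eq:flat}
\begin{aligned}
S(\nabla_ka,b)+S(a,\nabla_kb)&=\partial_{x_k}S(a,b)\qquad(k\ge1),\\
S(\nabla_0a,b)+S(a,\nabla_0b)&=(\theta\partial_\theta+n)S(a,b).
\end{aligned}
\end{equation}
If $a,b\in\cR[\theta]$, then $S(a,b)$ is Gevrey.
\end{proposition}

\begin{proof}
By Stokes' formula, each $D_i$ is self-adjoint for $\langle a,b\rangle=\Res(a\ov b)$. Hence
so is $D^{-1}$, which gives the symmetry. We have $S(D_ia,b)=0$, because $F_i$ does not
occur in the denominators. So $S$ descends. The identities \eqref{eq:flat} are immediate
for $\langle\,,\rangle$, with $0$ in place of $n$. They follow for $S$ because
$D^{-1}\nabla_k=\nabla_kD^{-1}$ and $D^{-1}\nabla_0=(\nabla_0+n)D^{-1}$.

For the last assertion we may take $a,b\in\cR$. Choose $\gamma$ and $r>0$ so that $a$, $b$
and the $1/F_i$ are holomorphic and bounded for $u$ within distance $r$ of $\gamma$ and
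$|x|<r$. The coefficient of $\theta^m$ in $D^{-1}a$ is a sum of at most $2^{m+n}$ terms.
Each is obtained from $a$ by $m$ derivations $\partial_i$ and $m+n$ divisions by some $F_i$.
Apply Cauchy's inequality, shrinking the neighbourhood of $\gamma$ by $r/m$ at each
derivation. This bounds each term on $\gamma$ by $c^{m+1}m^m\le c^{m+1}e^mm!$.
\end{proof}

\subsection{Freeness}

\begin{corollary}\label{cor:free}
Let $\omega_1,\dots,\omega_\mu\in K[\theta]$ reduce modulo $\theta$ to a basis of
$K/(f_1,\dots,f_n)$. Then $\omega=(\omega_j)$ is a basis of $\wh G_0$ over
$\cO\lcr\theta\rcr$, and $\nabla_k\omega=-\omega\,\Omega_k/\theta$ with $\Omega_k$ Gevrey,
for $k\ge1$. In particular, the $\omega_j$ are independent over $\CC[\theta]$ in $G_0$.
\end{corollary}

\begin{proof}
By the Weierstrass preparation theorem, the reductions of the $\omega_j$ generate
$J=\wh G_0/\theta\wh G_0$ over $\cO$. So every $a\in\cR\lcr\theta\rcr$ can be written
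$\sum c_j\omega_j+\sum D_ib_i+\theta a'$. Iterating, we see that $\omega$ generates
$\wh G_0$. The Gram matrix $\Sigma=(S(\omega_j,\omega_l))$ is invertible by local duality,
so $\omega$ is a basis. Finally, $\Sigma$ and
${}^t\Omega_k\Sigma=\big(S((\partial_{x_k}F)\omega_j,\omega_l)\big)$ are Gevrey, hence so is
$\Omega_k$.
\end{proof}

Setting $x=0$ in \eqref{eq:S} gives a pairing on $G_0$ with values in $\CC\lcr\theta\rcr$,
still denoted by $S$. If $\nabla_0$ has matrix $B$ in a basis of $G_0$, the Gram matrix
$\Sigma$ of that basis satisfies, by \eqref{eq:flat},
\begin{equation}\label{eq:gram}
(\theta\partial_\theta+n)\Sigma={}^tB\,\Sigma+\Sigma\,\ov B.
\end{equation}

\section{From a good basis to a Frobenius structure}

In this section the unfolding $F$ is universal.

\subsection{The construction}\label{ss:frob}
A \emph{Frobenius structure} on $(X,0)$ consists of a commutative associative product
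$\star$ with unit on $\Theta$, a flat nondegenerate symmetric form $g$, and a vector field
$\gE$, subject to the following conditions. In flat coordinates $t_j$, the unit is
constant, $\gE$ is affine, and the functions
$g(\partial_{t_i}\star\partial_{t_j},\partial_{t_k})$ are the third derivatives of one
function. Moreover $\cL_\gE\star=\star$, and $\cL_\gE g$ is a constant multiple of $g$.

\begin{definition}\label{def:good}
A \emph{good basis} is a $\CC[\theta]$-basis $\eps$ of $G_0$ whose Gram matrix $(g_{ij})$
for $S$ is constant, such that $\eps_1=1$ and
\begin{equation}\label{eq:birk}
\nabla_0\eps=\eps\,(A_0^o/\theta+A_\infty),\qquad A_0^o\in\Mat,\quad
A_\infty=\diag(\alpha_1,\dots,\alpha_\mu),\quad\alpha_1=0.
\end{equation}
\end{definition}

The constant term of \eqref{eq:gram} shows that $g_{ij}=0$ unless $\alpha_i+\alpha_j=n$.

\begin{theorem}\label{th:frob}
Let $\eps$ be a good basis. There is a unique basis $e$ of $\wh G_0$ which equals $\eps$ at
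$x=0$ and satisfies $\nabla_ke=-e\,C_k(x)/\theta$ for $k\ge1$. Let $\zeta\in J$ be the class
of $e_1$ (the \emph{primitive section}). Then $\star$, $\gE$ and
\[
g(\xi,\eta)=\Res\frac{\xi(F)\,\eta(F)\,\zeta^2}{F_1\cdots F_n}
\]
form a holomorphic Frobenius structure, for which the formulas of the Main Theorem hold.
\end{theorem}

\begin{proof}
Represent $\eps$ by elements of $K[\theta]$. Corollary \ref{cor:free} and Proposition
\ref{prop:gauge} give the existence and uniqueness of $e=\eps P$. Since $P$ is Gevrey, its
coefficients are holomorphic in $x$.

Let $L$ be as in the proof of Proposition \ref{prop:gauge}. The formal basis $eL$ is killed
by the $\nabla_k$, $k\ge1$. In this basis the matrices of $\nabla_0$ and $S$ are therefore
independent of $x$, so they equal $A_0^o/\theta+A_\infty$ and $(g_{ij})$. Now $L-1$ involves
only negative powers of $\theta$. Hence, in the basis $e$, these matrices differ from
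$A_\infty$ and $(g_{ij})$ by negative powers of $\theta$. On the other hand, the first has at
most a simple pole and the second has none. Thus
\[
\nabla_0e=e\,(A_0(x)/\theta+A_\infty),\qquad S(e_i,e_j)=g_{ij}.
\]
The matrices $C_k$ and $A_0$ represent multiplication by $\partial_{x_k}F$ and by $F$ on $J$.
Since the operators $\nabla$ commute,
\begin{equation}\label{eq:integr}
\partial_{x_k}C_l=\partial_{x_l}C_k,\qquad\partial_{x_k}A_0=C_k+[C_k,A_\infty].
\end{equation}

We conclude with K.~Saito's period map \cite{KS2}. The element $\zeta$ equals $1$ at $x=0$,
so it is invertible, and $\xi\mapsto\xi(F)\zeta$ is an isomorphism $\Theta\to J$. Its
components in the basis $e$ are the forms $\sum_k(C_k)_{j1}dx_k$. They are closed by
\eqref{eq:integr}, so they are the differentials of coordinates $t_j$ centred at $0$. From
now on take $x=t$. Then $\partial_{t_j}$ corresponds to $e_j$, the unit is $\partial_{t_1}$,
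and $g$ has the constant invertible matrix $(g_{ij})$. The matrices of
$\partial_{t_k}\star$ and $\gE\star$ are $C_k$ and $A_0$.

The tensor $g(\partial_{t_i}\star\partial_{t_j},\partial_{t_k})$ is symmetric by the formula
for $g$. By \eqref{eq:integr}, its derivative is symmetric in all four indices. So it has a
potential.

The components $\gE_j$ of $\gE$ form the first column of $A_0$. By \eqref{eq:integr},
$\partial_{t_k}\gE_j=(1-\alpha_j)\delta_{jk}$, which is the formula for $\gE$. Since
$g_{ij}=0$ unless $\alpha_i+\alpha_j=n$, we get $\cL_\gE g=(2-n)g$. Finally, substituting
$A_0=\sum\gE_jC_j$ in \eqref{eq:integr} gives
\[
\gE\big((C_k)_{lj}\big)=(\alpha_k+\alpha_j-\alpha_l)(C_k)_{lj},
\]
which says that $\cL_\gE\star=\star$.
\end{proof}

By uniqueness, the structure depends only on the $\CC$-span of the good basis.

\subsection{Invariance}

\begin{proposition}\label{prop:indep}
Up to isomorphism, the structure attached to $\eps$ does not depend on the universal
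unfolding.
\end{proposition}

\begin{proof}
By the versality theorem \cite[Th.~5.4]{He}, the germ of $F$ at each $z\in Z$ is induced from
the miniversal unfolding of the germ of $f$, through a map of bases $X\to X_z$. Universality
means that $X\to\prod_zX_z$ is an isomorphism. So two universal unfoldings differ by an
isomorphism $(u,x)\mapsto(\chi(u,x),\psi(x))$ with $\chi(u,0)=u$.

In terms of relative forms, $\wh G_0$ is the cokernel of $\theta d-dF\wedge$ in top degree. By
Cartan's formula, $\nabla_k$ is induced by $\cL_\xi-\xi(F)/\theta$ for any lift $\xi$ of
$\partial_{x_k}$ to $U\times X$. Pull-back of forms thus identifies the two lattices with their
connections, and it is the identity at $x=0$. It therefore matches the two bases $e$, and
hence the matrices $\sum C_kdx_k$ and $A_0$. Together with $(g_{ij})$, these determine the
structure.
\end{proof}

The following characterization of $S$ is due to K.~Saito \cite{KS1}.

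\begin{lemma}\label{lem:unique}
A sesquilinear pairing $S'$ on $\wh G_0$ which satisfies \eqref{eq:flat} and agrees with $S$
modulo $\theta$ is equal to $S$. In particular $S$, as a pairing of forms, does not depend on
the coordinates chosen on the torus.
\end{lemma}

\begin{proof}
Write $S'-S=S(W\cdot,\cdot)$. The endomorphism $W$ commutes with all the $\nabla$. In some
basis, write $W=\theta^mW_m+\theta^{m+1}W_{m+1}+\cdots$ with $m\ge1$, and let
$B_0/\theta+B_1+\cdots$ be the matrix of $\nabla_0$. Then $W_m$ commutes with multiplication by
each $\partial_{x_k}F$, so it is multiplication by an element of $J$. So is $B_0$, and
\[
mW_m+[B_1,W_m]+[B_0,W_{m+1}]=0.
\]
Multiplying by $b\in J$ and taking traces gives $\tr(bW_m)=0$. The generic member of a
universal unfolding has nondegenerate critical points, so the trace form of $J$ is generically
nondegenerate. Hence $W_m=0$, and $W=0$ by induction. The last assertion follows, because the
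residue pairing of forms is independent of coordinates.
\end{proof}

\section{Convenient nondegenerate Laurent polynomials}

Let $\Gamma$ be the convex hull of the exponents of $f$. From now on $f$ is \emph{convenient},
meaning that $0$ is an interior point of $\Gamma$. It is also \emph{nondegenerate}, meaning
that for each proper face of $\Gamma$ the sum of the terms of $f$ on that face has no critical
point in $U$. It remains to construct a good basis.

\subsection{The graded lattice}\label{ss:newton}
Give $u^a$ the degree $\phi(a)=\min\{r\ge0\mid a\in r\Gamma\}$, and give $\theta$ the degree $1$.
All degrees lie in $\frac1d\NN$ for some integer $d$. We denote by $\cN_\bullet$ the resulting
increasing filtrations of $K$, $K[\theta]$ and $G_0$.

The ring $\cA=\gr^\cN K$ has the basis $(u^a)$. The product $u^au^b$ is $u^{a+b}$ if
$\phi(a+b)=\phi(a)+\phi(b)$, and is $0$ otherwise. By Gordan's lemma, $\cA$ is generated by
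finitely many monomials. Besides $\partial_1,\dots,\partial_n$, it has the derivation
$\partial_0u^a=\phi(a)u^a$. Let $h\in\cA$ be the class of $f$ in degree $1$, and put
$h_i=\partial_ih$ for $0\le i\le n$, so that $h_0=h$. Put $E=\cA/(h_1,\dots,h_n)$. We use the
following theorem of Kouchnirenko \cite[\S\S2 and 4]{Ko}:
\[
\dim E=\dim K/(f_1,\dots,f_n)=\mu<\infty.
\]
Choose monomials $\omega_1=1,\omega_2,\dots,\omega_\mu$ forming a basis of $E$. Their degrees
$\alpha_1=0,\alpha_2,\dots,\alpha_\mu$ are the \emph{Newton exponents}.

By induction on the degree, $\cN_\alpha G_0$ is spanned by the $\theta^k\omega_j$ with
$k+\alpha_j\le\alpha$. In particular the $\omega_j$ span $G_0/\theta G_0=K/(f_1,\dots,f_n)$, so
they form a basis of it. By Corollary \ref{cor:free} they form a $\CC[\theta]$-basis of $G_0$,
hence also of $M:=\gr^\cN G_0$. We have
\[
M=\cA[\theta]\Big/\sum_{i=1}^n(h_i-\theta\partial_i)\cA[\theta],
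\]
because the right-hand side maps onto $M$ and is generated by the $\omega_j$.

The operators $\theta(\nabla_0-\alpha)$ induce maps $M_\alpha\to M_{\alpha+1}$. Together these
form a $\CC[\theta]$-linear endomorphism of $M$, namely
\[
N=h_0-\theta\partial_0.
\]
On $M/\theta M=E$ it is multiplication by $h$.

\subsection{Reduction modulo $p$}\label{ss:modp}
Put $\Delta_i=h_i-\partial_i$ for $0\le i\le n$. These operators commute. The space
\[
H=M/(\theta-1)M=\cA\Big/\sum_{i=1}^n\Delta_i\cA
\]
has dimension $\mu$, and $N$ acts on it as $\Delta_0$.

\begin{theorem}\label{th:jordan}
For every $k$, the operators $N^k$ on $H$ and $h^k$ on $E$ have the same rank. In particular,
$N$ is nilpotent on $H$, hence on $M$.
\end{theorem}

\begin{proof}
As $h^\mu=0$ on $E$, it is enough to treat $k\le\mu$.

\emph{Step 1: passing to a finite field.} The definitions of $\cA$, $E$, $H$ and $N$ make sense
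over a finitely generated subring $R\subset\CC$ containing $1/(d\,\mu!)$ and the coefficients of
$h$. They commute with base change. Enlarge $R$ so that the finitely many nonconstant monomial
generators of $\cA$ are nilpotent in $E_R$. Then finitely many monomials span $E_R$, and by
induction on the degree they span $H_R$. After inverting an element of $R$, the modules $E_R$,
$H_R$ and the cokernels of $h^k$ and $N^k$ ($k\le\mu$) are free. We may therefore replace $\CC$
with the quotient $\kappa$ of $R$ by a maximal ideal. This is a finite field of characteristic
$p>\mu$. Over $\kappa$, both $E$ and $H$ have dimension $\mu$, and $E$ is a local ring whose
maximal ideal $\gm$ satisfies $\gm^p=0$.

\emph{Step 2: $H$ is an $E$-module.} For a derivation $\partial$ and an element $b$ of a
commutative ring of characteristic $p$, Jacobson's formula reads
$(\partial+b)^p=\partial^p+b^p+\partial^{p-1}(b)$ (see \cite[\S7.1]{Ka2}). Each $\partial_i$ is
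diagonal with eigenvalues in $\mathbb{F}_p$, so $\partial_i^p=\partial_i$ and
$\partial_i^{p-1}(h_i)=h_i$. Hence
\begin{equation}\label{eq:jacobson}
\Delta_i^p-\Delta_i=h_i^p\qquad(0\le i\le n).
\end{equation}
Multiplication by a $p$-th power commutes with every $\Delta_i$. So $a*[b]=[a^pb]$ defines an
action of the ring $\cA$ on $H$ which commutes with $N$. By \eqref{eq:jacobson}, the elements
$h_1,\dots,h_n$ act by zero. Thus $H$ is an $E$-module.

\emph{Step 3: $[u^a]\in\gm*H$ for every $a\ne0$.} If $a\in p\ZZ^n$, then $u^a=(u^{a/p})^p$ and
the claim holds. If $\phi(a)$ is large, write $u^a$ as a product of the monomial generators. One
of them occurs at least $p$ times, so the claim holds again. In the remaining cases some $a_i$ is
nonzero in $\kappa$, and
\[
a_i[u^a]=[\partial_iu^a]=[h_iu^a]
\]
is a combination of monomials of degree $\phi(a)+1$. We conclude by descending induction on
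$\phi(a)$.

\emph{Step 4: conclusion.} Since $\kappa^p=\kappa$, Step 3 and Nakayama's lemma show that the map
$E\to H$, $a\mapsto a*[1]$, is onto. It is bijective, as both sets have the same number of
elements. Hence $N$ is the action of some $\nu\in E$. By Step 3, $N[1]=[h]$ lies in $\gm*H$, so
$\nu\in\gm$ and $N^p=0$. Now \eqref{eq:jacobson} for $i=0$ gives $\nu=-h$. The bijection therefore
maps $h^kE$ onto $N^kH$, and these two spaces have the same dimension.
\end{proof}

This also reproves \cite[Th.~4.5]{DS}, which we use only in the appendix.

\begin{corollary}\label{cor:V}
The Malgrange--Kashiwara filtration $V_\bullet$ of $G_0[\theta^{-1}]$ at $\theta=\infty$ induces
$\cN_\bullet$ on $G_0$.
\end{corollary}

\begin{proof}
Let $V_\alpha$ be the span of the $\theta^k\omega_j$ with $k\in\ZZ$ and $k+\alpha_j\le\alpha$. It
is finite over $\CC[\theta^{-1}]$ and stable under $\nabla_0$, and
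$\theta V_\alpha=V_{\alpha+1}$. On $\gr_\alpha^V$, the operator $\nabla_0-\alpha=N/\theta$ is
nilpotent. These properties characterize the Malgrange--Kashiwara filtration, and clearly
$V_\alpha\cap G_0=\cN_\alpha G_0$.
\end{proof}

\subsection{The graded pairing}
The next lemma is a form of Khovanskii's Euler--Jacobi theorem \cite{Kh}. We include a proof.

\begin{lemma}\label{lem:EJ}
Let $b\in\cN_\beta K$ and $k\in\NN^n$. If $\beta<|k|+n$, then
$\Res\big(b/\prod_if_i^{k_i+1}\big)=0$.
\end{lemma}

\begin{proof}
Put $\Phi=(f_1,\dots,f_n):U\to\CC^n$ and $\lambda(u)=\max_v|u^v|$, where $v$ runs over the
vertices of $\Gamma$. The function $\lambda$ is proper, $\lambda\ge1$, and
$|u^a|\le\lambda^{\phi(a)}$. Take an integer $l$ larger than all the $\alpha_j$. Since $E_l=0$,
each $u^{lv}$ lies in $\sum_if_i\cN_{l-1}K+\cN_{l-1/d}K$. Hence
$\lambda^l=O(|\Phi|\lambda^{l-1}+\lambda^{l-1/d})$, and so $\lambda=O(1+|\Phi|)$.

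Thus $\Phi$ is proper, hence finite. The trace of $b\,du/u$ under $\Phi$ is a holomorphic form
$\psi(y)dy$ on $\CC^n$, and the residue in question is the coefficient of $y^k$ in $\psi$
\cite[Chap.~5, \S1]{GH}. The set $\{\lambda\le r\}$ has volume $O(\log^nr)$ for the measure
$|du/u|^2$. By the Cauchy--Schwarz inequality, as $r\to\infty$,
\[
\int_{|y|<r}|\psi\,dy|^2\le\deg\Phi\int_{|\Phi|<r}|b\,du/u|^2=O(r^{2\beta}\log^nr).
\]
The monomials in $y$ are orthogonal on balls. A nonzero coefficient of $y^k$ would therefore
contribute a positive multiple of $r^{2(|k|+n)}$ to the left-hand side, which is impossible.
\end{proof}

Let $a\in\cN_\alpha K$ and $b\in\cN_\beta K$. Count the degree of a fraction as the degree of its
numerator minus the number of factors $f_i$ in its denominator. A derivation $\partial_i$ does not
raise this degree, and a division by $f_i$ lowers it by one. So, at $x=0$, the coefficient of
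$\theta^m$ in $b\,D^{-1}a$ is a sum of fractions of degree at most $\alpha+\beta-n-m$. By Lemma
\ref{lem:EJ} and sesquilinearity,
\begin{equation}\label{eq:degree}
S(\cN_\alpha G_0,\cN_\beta G_0)\subset\{q\in\CC[\theta]\mid\deg q\le\alpha+\beta-n\}.
\end{equation}

Keeping only the term of degree $\alpha+\beta-n$ defines a sesquilinear pairing $S^{\gr}$ on $M$,
with the same symmetry as $S$. It reduces modulo $\theta$ to a symmetric form $g$ on $E$. By
\eqref{eq:flat},
\[
S\big(\theta(\nabla_0-\alpha)a,b\big)-S\big(a,\theta(\nabla_0-\beta)b\big)
=\theta(\theta\partial_\theta+n-\alpha-\beta)S(a,b).
\]
The right-hand side has no term of degree $\alpha+\beta-n+1$. Hence $N$ is self-adjoint for
$S^{\gr}$, and $h$ is self-adjoint for $g$.

\begin{lemma}\label{lem:nondeg}
The form $g$ is nondegenerate.
\end{lemma}

\begin{proof}
Write \eqref{eq:gram} in the basis $\omega$. The constant term of $\tr B$ is
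$\sum\alpha_j+\tr N/\theta$, which equals $\sum\alpha_j$ because $N$ is nilpotent. Multiply
\eqref{eq:gram} by $\Sigma^{-1}$ and take the constant term of the trace. This gives
$n\mu=2\sum\alpha_j$.

By \eqref{eq:degree}, $\Sigma_{ij}=0$ when $\alpha_i+\alpha_j<n$. Since $2\sum\alpha_j=n\mu$, a
nonzero term in the expansion of $\det\Sigma$ can involve only entries with
$\alpha_i+\alpha_j=n$. Hence $\det\big(g(\omega_i,\omega_j)\big)=\det\Sigma\ne0$.
\end{proof}

\subsection{Good splittings and good bases}

\begin{definition}
A \emph{splitting} is a degree-preserving linear section $\sigma:E\to M$ of the projection, such
that $N\sigma=\sigma h$. It is \emph{good} if moreover $S^{\gr}(\sigma a,\sigma b)=g(a,b)$ for all
$a,b\in E$.
\end{definition}

\begin{proposition}\label{prop:split}
Splittings exist. Every splitting $\sigma$ determines a good splitting $\sigma^\sharp$, without
further choice.
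\end{proposition}

\begin{proof}
For the first assertion, compare \cite[Prop.~3.7]{MS}. By Theorem \ref{th:jordan}, the graded
$\CC[\theta]$-module $M/N^kM$ has fibres of equal dimension at $\theta=0$ and $\theta=1$. It is
therefore free, so that $N^kM\cap\theta M=\theta N^kM$. Decompose $E$ into Jordan chains
$a,ha,\dots,h^{k-1}a$, with $a$ homogeneous and $h^ka=0$. A homogeneous lift $m\in M$ of $a$ then
satisfies $N^km=\theta N^km'$, with $m'$ homogeneous of degree one less than $m$. Put
$\sigma(h^ia)=N^i(m-\theta m')$. This defines a splitting.

Now let $\sigma$ be any splitting. Use it to identify $(M,N)$ with $(E[\theta],h)$, and extend $g$
sesquilinearly. By Lemma \ref{lem:nondeg}, $S^{\gr}=g(T\cdot,\cdot)$ for a unique
$\CC[\theta]$-linear endomorphism $T$. It has degree $0$ and is the identity modulo $\theta$, so it
is unipotent. It is self-adjoint for $g$, by the symmetry of the two pairings. It commutes with
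$h$, because $h$ is self-adjoint for both. The binomial series $T^{-1/2}$ is a polynomial in $T$,
so it has the same properties. Hence $\sigma^\sharp=T^{-1/2}|_E$ is a good splitting.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\sigma$ be a good splitting. There is a unique basis $\eps$ of $G_0$ satisfying
\eqref{eq:birk} such that $\eps_j\in\cN_{\alpha_j}G_0$ has the class $\sigma(\omega_j)$ in $M$. It
is a good basis.
\end{proposition}

\begin{proof}
Give the \emph{weight} $k+\alpha_i-\alpha_j$ to a matrix whose only nonzero entry is $\theta^k$ in
position $(i,j)$. This grades the algebra $\Mat[\theta]$ by the eigenvalues of
$\Lambda=\theta\partial_\theta+\ad A_\infty$. The weights lie in $\frac1d\ZZ$ and are bounded
below.

Choose any lifts $\eps'_j$ of the $\sigma(\omega_j)$. They form a basis of $G_0$, and the other
choices are the $\eps'P$ with $P-1$ a sum of terms of negative weight. Since $N\sigma=\sigma h$, we
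have
\[
\theta\nabla_0\eps'=\eps'(B'+\theta A_\infty),\qquad B'=h+(\text{terms of weight}<1).
\]
Here $h$ denotes the matrix of $h$ on $E$, which is constant and of weight $1$. Equation
\eqref{eq:birk} for $\eps=\eps'P$ reads
\[
\theta\Lambda P+B'P=PA_0^o.
\]
In weights $\ge1$ it says that $A_0^o=h+(\text{terms of weight}<1)$. For $w<0$, its component of
weight $w+1$ is
\[
(w\theta+\ad h)P_w-(A_0^o)_{w+1}=Y_w,
\]
where $Y_w$ has weight $w+1$ and depends only on $B'$ and on the $P_v$ and $(A_0^o)_{v+1}$ with
$v>w$. As $w\ne0$, Euclidean division of the polynomial $Y_w$ by $w\theta+\ad h$ gives a unique
polynomial quotient $P_w$ and a unique constant remainder $-(A_0^o)_{w+1}$. They have the right
weights, because the divisor is homogeneous. A finite descending induction on $w$ proves existence
and uniqueness.

We have $\eps_1=1$, since $\cN_0G_0=\CC\cdot1$ and $\cN_{<0}G_0=0$. The Gram matrix of $\eps$ is a
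polynomial, by \eqref{eq:degree}. Let $\Sigma_k\theta^k$ be its leading term. The coefficient of
$\theta^k$ in \eqref{eq:gram} gives
\[
(k+n-\alpha_i-\alpha_j)(\Sigma_k)_{ij}=0.
\]
So every nonzero entry of $\Sigma_k\theta^k$ is equal to
$S^{\gr}(\sigma\omega_i,\sigma\omega_j)$. This is a constant, because $\sigma$ is good. Hence $k=0$.
\end{proof}

The proof applies to any homogeneous basis $\omega$ of $E$. By uniqueness, the span of $\eps$
depends only on $\sigma$. With Theorem \ref{th:frob}, we obtain:

\begin{corollary}\label{cor:all}
Every good splitting determines a Frobenius structure on the base of every universal unfolding of
$f$, with the product, the Euler field and the metric described in the Main Theorem.\qed
\end{corollary}

\subsection{The canonical structure}\label{ss:canonical}
To finish the proof of the Main Theorem we select a splitting, starting from a normalization in the
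style of Kempf and Ness \cite{KN}. Write $f=\sum c_au^a$. The mean of $|f|^2$ on the compact torus
$\{|u_i|=e^{s_i}\}$ is $\sum|c_a|^2e^{2\langle a,s\rangle}$. As $0$ is interior to $\Gamma$, this
function of $s\in\RR^n$ is strictly convex and proper. So it attains its minimum at a unique point
$s$.

Declare the monomials $\theta^ku^a$ of $\cA[\theta]$ orthogonal, with norms
$e^{\langle a,s\rangle}$, and give $M$ and $E$ the quotient Hermitian norms. The splittings form a
nonempty affine space of finite dimension. Exactly one of them, $\sigma$, has least
Hilbert--Schmidt norm. The canonical structure is the one that Corollary \ref{cor:all} attaches to
$\sigma^\sharp$.

An automorphism of the variety $U$ is a monomial change of coordinates followed by a translation. It
permutes the compact tori and the lines $\CC u^a$, and it preserves $du/u$ up to sign. It therefore
carries the filtrations and the norms attached to $f$ to those attached to the transform of $f$. By
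Lemma \ref{lem:unique}, the same holds for the pairing, and hence for $\sigma^\sharp$. Together with
Proposition \ref{prop:indep}, this shows that the structure depends, up to isomorphism, only on
$(U,f)$.\qed

\section*{Appendix. The Hodge-theoretic splitting}

We check that the structure singled out in \cite{DS} is one of those of Corollary \ref{cor:all}.
Nothing above depends on this comparison.

After completion in $x$ and $\theta$, the lattice attached to $F$ in \cite[\S2.d]{DS} is the sum of
the local Brieskorn lattices at the points of $Z$, and so is $\wh G_0$. The pairing used there is
the higher residue pairing up to a constant factor. By Lemma \ref{lem:unique}, we may normalize it
to be $\theta^nS$.

Douai and Sabbah apply M.~Saito's opposite filtration \cite[Lemma~2.8]{MS} to the mixed Hodge
structure of \cite{Sa1,Sa2}. They obtain what \cite[App.~B]{DS} calls a $V^+$-solution compatible
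with the pairing. In our terms, this is a good basis $\eps$ such that $G_0\cap V_\alpha$ is spanned
by the $\theta^k\eps_j$ with $k\ge0$ and $k+\alpha_j\le\alpha$. By Corollary \ref{cor:V}, the classes
of the $\eps_j$ form a homogeneous basis of $M$. Their span over $\CC$ is stable under $N$ by
\eqref{eq:birk}, and $S^{\gr}$ is constant on it. So this span is the image of a good splitting.

By the uniqueness in Proposition \ref{prop:lift}, this splitting gives back the span of $\eps$. The
deformation of $\eps$ used in \cite[\S3.b]{DS} has the normal form of Proposition \ref{prop:gauge},
so it is our basis $e$. The primitive sections therefore coincide, and so do the two Frobenius
structures.

\begin{thebibliography}{CCIT}

\bibitem[Ba]{Ba} S.~Barannikov, \emph{Semi-infinite Hodge structures and mirror symmetry for
projective spaces}, arXiv:math/0010157.

\bibitem[CCIT]{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{Hodge-theoretic mirror
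symmetry for toric stacks}, J. Differential Geom. \textbf{114} (2020), 41--115.

\bibitem[Do]{Do} A.~Douai, \emph{A canonical Frobenius structure}, Math. Z. \textbf{261} (2009),
625--648.

\bibitem[DS]{DS} A.~Douai and C.~Sabbah, \emph{Gauss-Manin systems, Brieskorn lattices and Frobenius
structures (I)}, Ann. Inst. Fourier \textbf{53} (2003), 1055--1116.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[He]{He} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities},
Cambridge Tracts in Math. 151, Cambridge University Press, 2002.

\bibitem[Ir]{Ir} H.~Iritani, \emph{Convergence of quantum cohomology by quantum Lefschetz}, J. reine
angew. Math. \textbf{610} (2007), 29--69.

\bibitem[Ka1]{Ka1} N.~Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math.
IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Ka2]{Ka2} N.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and
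the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[KN]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture
Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[Kh]{Kh} A.~G.~Khovanskii, \emph{Newton polyhedra and the Euler--Jacobi formula}, Russian
Math. Surveys \textbf{33} (1978), no.~6, 237--238.

\bibitem[Ko]{Ko} A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math.
\textbf{32} (1976), 1--31.

\bibitem[LLS]{LLS} C.~Li, S.~Li and K.~Saito, \emph{Primitive forms via polyvector fields},
arXiv:1311.1659.

\bibitem[PS]{PS} D.~Pomerleano and P.~Seidel, \emph{The quantum connection and its mod $p$
reduction}, arXiv:2606.28256.

\bibitem[Sa1]{Sa1} C.~Sabbah, \emph{Monodromy at infinity and Fourier transform}, Publ. RIMS
\textbf{33} (1997), 643--685.

\bibitem[Sa2]{Sa2} C.~Sabbah, \emph{Hypergeometric periods for a tame polynomial}, Port. Math.
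\textbf{63} (2006), 173--226.

\bibitem[KS1]{KS1} K.~Saito, \emph{The higher residue pairings $K_F^{(k)}$ for a family of
hypersurface singular points}, Proc. Sympos. Pure Math. 40, Part 2, Amer. Math. Soc., 1983, 441--463.

\bibitem[KS2]{KS2} K.~Saito, \emph{Period mapping associated to a primitive form}, Publ. RIMS
\textbf{19} (1983), 1231--1264.

\bibitem[MS]{MS} M.~Saito, \emph{On the structure of Brieskorn lattice}, Ann. Inst. Fourier
\textbf{39} (1989), 27--72.

\bibitem[Wa]{Wa} H.~Wang, \emph{Newton polyhedrons and Hodge numbers of non-degenerate Laurent
polynomials}, arXiv:2403.02105.

\end{thebibliography}

\end{document}
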